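# Volume-increasing bendings of convex polytopes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary of every convex polytope in $\mathbb R^d$, $d\ge3$, can be deformed continuously, without stretching, through embedded polyhedral hypersurfaces of strictly increasing enclosed volume. The number of faces stays bounded. For $d\ge4$ this was known only for deformations that may shorten curves. We also extend the approximation theorem of Burago and Zalgaller to polyhedral hypersurfaces of any dimension that are locally graphs. The obstacle in both problems is to fold along the singular faces without creating self-intersections. We overcome it by folding the ambient space, with control on the direction of the mirrors.

## 1. Introduction

A *bending* of a polyhedral surface is a continuous deformation through embedded polyhedral surfaces that preserves the intrinsic metric. Bleecker [Bl] proved in 1996 that every convex simplicial surface in $\mathbb R^3$ has a bending that increases the enclosed volume. Related constructions are due to Milka [Mi] and to Burago and Zalgaller [BZ]. Pak [P1] extended Bleecker's theorem to all polyhedral surfaces in $\mathbb R^3$; see also Samarin [Sam]. The creases have to move during such a bending, because the bellows theorem, valid in every dimension $d\geq3$ [Ga], keeps the volume constant when the faces are rigid.

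For convex polytopes in $\mathbb R^d$ with $d\ge4$, Pak [P1] obtained a volume-increasing deformation that does not lengthen curves but may shorten them. The isometric statement was left open. In $\mathbb R^3$ one can pass from short maps to isometric ones by the theorem of Burago and Zalgaller [BZ], a piecewise linear (PL) analogue of the Nash–Kuiper theorem [Na, Ku]. Saucan [Sau] showed that their proof does not extend directly to higher dimensions. The PL isometries of Krat [Kr] and Akopyan [Ak] exist in all dimensions but need not be injective, and the embeddings of Minemyer [Mn] place an $n$-dimensional polyhedron in $\mathbb R^{3n}$.

Here we construct volume-increasing bendings of all convex polytopes in all dimensions (Theorem 2.5). We also prove a Burago–Zalgaller theorem in codimension one for polyhedral hypersurfaces that bound Lipschitz domains (Theorem 2.4). It follows that every such hypersurface, convex or not, is isometric to one of larger volume (Corollary 2.6). We do not treat abstract polyhedral metrics, and the continuous family is constructed only in the convex case.

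When $d\ge4$, the intrinsic metric is singular along faces of positive dimension, and these faces must be folded too. Now, reflecting part of a Lipschitz graph in a nearly horizontal mirror produces another graph, whatever its singularities. We therefore fold a neighborhood of the hypersurface in $\mathbb R^d$, by a piecewise isometry that is almost rigid on a prescribed field of hyperplanes. Theorem 2.2 provides such maps. Its proof first builds a piecewise isometry of bounded local complexity, and then removes all bad pieces by $d-1$ rounds of generic reflections.

The elementary operation in both stages is the one used by Brehm [Br] to prove his extension theorem. In the first stage we extend given piecewise isometric data by applying his theorem to their vertices; this device is used for the boundary of a triangle in [NPP, §4.1]. Our bendings translate the middle part of each facet rigidly and confine the folding to a thin neighborhood of the ridges, as does Pak's bending of the cube [P2]. The formula defining them relies on Minty's correspondence between short maps and monotone operators [Mt].

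Section 2 contains the statements, and Section 3 recalls the constructions of Brehm and Kuiper. Theorem 2.2 is proved in Section 4, the approximation theorem in Section 5, and the bending theorem in Section 6.

## 2. Main results

### 2.1. Transversal origami maps

**Definition 2.1.** A *motion* is an affine isometry of $\mathbb R^d$. A continuous map $\Theta$ from a subset of $\mathbb R^d$ to $\mathbb R^d$ is an *origami map* if every compact part of its domain is covered by finitely many sets on each of which $\Theta$ agrees with a motion. A *piece* of $\Theta$ in a set is a motion agreeing with $\Theta$ on a nonempty open subset of that set. A *piece at $x$* is a piece in every neighborhood of $x$.

**Notation.** We write $T\sigma$ for the linear space parallel to a face $\sigma$, and $\nu_F$ for the outer unit normal of a facet $F$. On $V=\mathbb R^d\times\mathbb R^d$ we use the form
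$$\langle(u,v),(u',v')\rangle=u\cdot u'-v\cdot v',\qquad q(w)=\langle w,w\rangle .$$
Orthogonal complements in $V$ refer to this form. A subspace is *isotropic* if $q$ vanishes on it. The isotropic subspaces of dimension $d$ are the graphs of orthogonal maps.

For a matrix $A$ with $\|A\|<1$, put
$$\Lambda_A(u,v)=\big((I-A^TA)^{-1/2}(u-A^Tv),\ (I-AA^T)^{-1/2}(v-Au)\big),\qquad \|w\|_A=|\Lambda_Aw| .$$
The singular value decomposition shows that $\Lambda_A$ preserves $q$. Hence $|\langle w,w'\rangle|\le\|w\|_A\|w'\|_A$. Two subspaces $L,Z$ are *$\gamma$-transversal* for $\|\cdot\|_A$ if $\operatorname{dist}_A(w,Z)\ge\gamma\|w\|_A$ for all $w\in L$. This relation is symmetric in $L$ and $Z$.

**Theorem 2.2.** *Given integers $d\geq2$ and $r\geq1$, there is $\gamma>0$ with the following property. Let $M\subset\mathbb R^d$ be compact, and let $\Phi$ be a smooth map from a neighborhood of $M$ to $\mathbb R^d$ with $\|D\Phi\|<1$ on $M$. For $i=1,\dots,r$, let $M_i\subset M$ be compact, and let $Z_i(x)$, $x\in M_i$, be a continuous family of isotropic subspaces of dimension $d-1$.*

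*Then for every $\eta>0$ there is an origami map $\Theta$ near $M$, with $|\Theta-\Phi|\le\eta$, such that for every $x\in M_i$ and every piece of $\Theta$ at $x$, the graph of the linear part of that piece is $\gamma$-transversal to $Z_i(x)$ for $\|\cdot\|_{D\Phi(x)}$.*

The point is that $\gamma$ does not depend on $\Phi$, even when $\|D\Phi\|$ is close to $1$.

### 2.2. Approximation of short embeddings

**Definition 2.3.** A *Lipschitz polyhedral hypersurface* is a connected finite union of $(d-1)$-simplices that is the boundary of a bounded Lipschitz domain in $\mathbb R^d$. A continuous map on it is *PL isometric* if it is an affine isometry on each simplex of some triangulation.

Boundaries of convex polytopes are examples.

**Theorem 2.4.** *Let $M\subset\mathbb R^d$ be a Lipschitz polyhedral hypersurface. Let $\Psi$ be a smooth embedding of a neighborhood of $M$ into $\mathbb R^d$ that is $1$-Lipschitz on every simplex of $M$. Then $\Psi|_M$ is a uniform limit of PL isometric embeddings $M\to\mathbb R^d$.*

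### 2.3. Increasing the volume

**Theorem 2.5.** *Let $K\subset\mathbb R^d$, $d\ge3$, be a convex polytope with nonempty interior. There are PL isometric embeddings $f_t:\partial K\to\mathbb R^d$, $t\in[0,t_0]$, such that:*

1. *$f_0$ is the inclusion, and $f_t(y)$ is continuous in $(t,y)$;*
2. *the number of affine pieces of $f_t$ is bounded independently of $t$;*
3. *the volume enclosed by $f_t(\partial K)$ is a polynomial in $t$ with positive derivative on $[0,t_0]$.*

**Corollary 2.6.** *Every Lipschitz polyhedral hypersurface in $\mathbb R^d$ has a PL isometric embedding in $\mathbb R^d$ that encloses a larger volume.*

## 3. Preliminary results on origami maps and corrugations

Let $T$ be an origami map on a convex $d$-polytope. For each pair of distinct pieces, cut the polytope by a hyperplane containing the set where they agree. On each resulting cell, $T$ is a single piece. So $T$ is PL and $1$-Lipschitz, and the numbers of cells and vertices are bounded in terms of the numbers of pieces and facets.

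We will also use a standard rigidity fact: a $1$-Lipschitz map that agrees with a motion at the vertices of a polytope agrees with it on the whole polytope.

Write $\mathcal S_z$ for the linear reflection in $z^\perp$. The next lemma is the inductive step of [Br].

**Lemma 3.1 (Brehm move).** *Let $T$ be an origami map on a convex $d$-polytope $Q$, and let $p=(a,b)\in Q\times\mathbb R^d$. Suppose that $\Omega=\{x\in Q:|T(x)-b|>|x-a|\}$ does not meet $\partial Q$. Then there is an origami map $T'$ on $Q$ such that:*

1. *$T'(a)=b$, and $T'=T$ outside $\Omega$;*
2. *the graph of $T'$ lies in the convex hull of $p$ and the graph of $T$;*
3. *every piece of $T'$ in $\Omega$ is obtained from a piece $U$ of $T$ with $U(a)\ne b$ by composing with the reflection that exchanges $U(a)$ and $b$.*

*Proof.* If $T(a)=b$, then $\Omega$ is empty. Otherwise $a\in\Omega$, and $|T(x)-b|-|x-a|$ is nonincreasing on rays from $a$. On each ray let $y$ be the first point outside $\Omega$, and put
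$$T'(a+s(y-a))=b+s(T(y)-b),\qquad 0\le s\le1 .$$

Let $U$ be a piece that agrees with $T$ on a segment of the ray ending at $y$. On this segment $|U(x)-b|>|x-a|$ for $x\neq y$, so $U(a)\neq b$. Since $|U(y)-b|=|U(y)-U(a)|$, the reflection in (3) fixes $U(y)$. Thus $T'$ equals the reflected piece on $[a,y]$.

It remains to check continuity. We have $q(p'-p'')\ge0$ for all $p',p''$ in the union of $\{p\}$ and the graph of $T|_{Q\setminus\Omega}$. On a segment with isotropic direction, $q(\cdot-p'')$ is affine. Applying this in each variable extends the inequality to the graph of $T'$. So $T'$ is $1$-Lipschitz. ∎

The graph of the new piece in (3) is the affine span of $p$ and the set $\{p'\in\operatorname{graph}U:q(p'-p)=0\}$. This description is unchanged by affine coordinate changes of $V$ that multiply $q$ by a positive constant.

We also need finitely many Nash–Kuiper steps, with two additional estimates. Let $g_0$ denote the Euclidean metric.

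**Lemma 3.2.** *Let $S\subset\mathbb R^d$ be a closed smooth hypersurface, let $h_0:S\to\mathbb R^d$ be smooth with $|h_0(s)-h_0(s')|\ge c_0|s-s'|$ for some $c_0>0$, and let $G$ be a continuous positive semidefinite form on $TS$. For every $\eta>0$ there is a smooth map $h:S\to\mathbb R^d$ with:*

1. *$|h-h_0|\le\eta$ and $|h^*g_0-h_0^*g_0-G|\le\eta$;*
2. *$|h(s)-h(s')|\ge\frac{c_0}2|s-s'|$;*
3. *$|Dh\,w-Dh_0\,w|\le\eta|w|$ whenever $G(w,w)=0$.*

*Proof.* Kuiper's corrugation [Ku], in the form given in [CDS], is a smooth map $\Gamma:[0,\alpha_*]\times\mathbb R\to\mathbb R^2$, periodic in its second variable $t$, with
$$(1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+\alpha^2,\qquad|\Gamma|+|\partial_t\Gamma|\le C\alpha .$$

Fix $\eta_1>0$. Using a fine partition of unity of bounded multiplicity, approximate $G$ within $\eta_1$ by a finite sum $\sum a_j^2\,d\varphi_j^2$, with $a_j\geq0$ smooth and $d\varphi_j\ne0$ on $\operatorname{supp}a_j$. Split each term into equal parts so that $a_j|d\varphi_j|\le\theta c_0$, where $\theta$ is a small absolute constant. The number $N_0$ of terms that are nonzero at any one point is bounded independently of $\eta_1$.

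We add the terms one at a time. Let $u$ be the current map, $\nu$ its unit normal, and $a^2d\varphi^2$ the next term. Computing gradients and norms in the metric $u^*g_0$, put $\alpha=a|d\varphi|$ and
$$\tilde u=u+\frac1\lambda\Big(\Gamma_1(\alpha,\lambda\varphi)\frac{Du\,\nabla\varphi}{|d\varphi|^2}+\Gamma_2(\alpha,\lambda\varphi)\frac{\nu}{|d\varphi|}\Big).$$
Differentiation gives
$$\tilde u^*g_0=u^*g_0+a^2d\varphi^2+O(1/\lambda),\qquad |D\tilde u\,w-Du\,w|\le Ca|d\varphi(w)|+O(1/\lambda)|w| .$$
Taking each frequency $\lambda$ large yields (1). If $G(w,w)=0$, the total change of the derivative on $w$ is at most $(C\sqrt{N_0\eta_1}+o(1))|w|$. This gives (3).

At every step $|Du\,w|\ge0.9c_0|w|$ and $\|D\tilde u-Du\|\le c_0/5$. Hence $|\tilde u(s)-\tilde u(s')|\ge0.6c_0|s-s'|$ when $|s-s'|$ is below a threshold independent of $\lambda$. Above that threshold, the ratio $|u(s)-u(s')|/|s-s'|$ changes by $O(1/\lambda)$. So its infimum stays larger than $c_0/2$, which proves (2). ∎

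## 4. Proof of Theorem 2.2

### 4.1. Generic reflections

For $O,J\in O(d)$ and a linear hyperplane $H\subset\mathbb R^d$, let $s_j(O,J,H)$ be the $j$-th largest singular value of $(O-J)|_H$. Put $s_0=2$.

**Lemma 4.1.** *Given $0\le j<d-1$ and $N,\gamma>0$, there is $\gamma'>0$ with the following property. For any list of at most $N$ quadruples $(O,J,H,z)$ with $s_j(O,J,H)\ge\gamma$ and $|z|\le N$, there is $\beta\in\mathbb R^d$, $|\beta|\le1$, such that every quadruple satisfies $z\ne\beta$ and*
$$s_{j+1}(\mathcal S_{z-\beta}O,J,H)\ge\gamma'.$$

*Proof.* Let $B=(O-J)|_H$ and $\zeta=z-\beta$. For $\xi\in H$, the equation $\mathcal S_\zeta O\xi=J\xi$ is equivalent to
$$B\xi=-2|\zeta|^{-2}(\zeta\cdot J\xi)\,\zeta .$$
The space $B(H)$ is a proper subspace of $\mathbb R^d$. If $\zeta\notin B(H)$, both sides must vanish, so the new kernel is $\{\xi\in\ker B:\zeta\cdot J\xi=0\}$.

Therefore, for $\beta$ outside finitely many proper affine subspaces, each rank either increases by one or stays equal to $d-1$. In both cases $s_{j+1}>0$. For a fixed $\beta$ this condition is open in the list, and the set of lists is compact. This gives a uniform $\gamma'$. ∎

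### 4.2. Local coordinates

In the rest of this section, *bounded* means bounded in terms of $d$ and $r$. We work at a scale $\ell$ that tends to zero after all other choices.

Extend each $Z_i$ continuously to a neighborhood of $M_i$, and fix small neighborhoods of $M$ and of the $M_i$. Each of the boundedly many stages below costs a layer of width $O(\ell)$ of these neighborhoods. This is harmless, and we do not mention it again.

For a center $c$, with $A=D\Phi(c)$, define coordinates on $V$ and on $\mathbb R^d$ by
$$(X,Y)=\ell^{-1}\Lambda_A\big(x-c,\,y-\Phi(c)\big),\qquad \hat x=\ell^{-1}(I-A^TA)^{1/2}(x-c).$$
Then $X=\hat x-A^TY$, so $|X-\hat x|\le|Y|$. Since $\Lambda_A$ preserves $q$, any two points $p,p'\in V$ satisfy
$$|Y|,|Y'|\le\alpha,\quad|\hat x-\hat x'|\ge4\alpha\quad\Longrightarrow\quad q(p-p')\ge0.\tag{4.1}$$

Put $Q(c,t)=\{x:|\hat x|_\infty\le t\}$. For fixed $t$, the coordinates centered at a point of $Q(c,t)$ differ from those centered at $c$ by a translation in $X$, up to $o(1)$ on bounded sets.

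The *error* of a map $\Theta$ at $c$ is the value of $|Y|$ at $(c,\Theta(c))$, in the coordinates centered at $c$. A bound $\alpha$ for the error is thus the same, up to $o(1)$, as a bound $\alpha$ for $|Y|$ on the graph over each $Q(c,t)$. We say that $\Theta$ has *bounded complexity* if it has a bounded number of pieces in each $Q(c,1)$.

We use the following covering. Given $t$, take a maximal $t\ell/2$-separated set of centers for the Riemannian metric $I-D\Phi^TD\Phi$. For small $\ell$, the sets $\{|\hat x|\le t\}$ cover. By a volume count, the centers can be colored with $n$ colors so that cubes $Q(c,30t)$ of the same color are disjoint. Here $n=n(d)$ does not depend on $t$.

### 4.3. Construction of the map

**Step 1: Bounded error and bounded complexity.** Put $\alpha_j=3^jd$, $N=16n\alpha_n$ and $N_j=(2-j/n)N$. Use the covering with $t=N$. Let $W_j$ be the union of the cubes $Q(c,N_j)$ whose color is at most $j$. We construct an origami map $\Theta_j$ on $W_j$ with bounded complexity and error at most $\alpha_j$, starting from $W_0=\emptyset$.

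Let $W'$ be the union of the smaller cubes $Q(c',N_{j+1})$ of color at most $j$. Fix a center $c$ of color $j+1$, and put $P=W'\cap Q(c,2N)$.

The map $\Theta_j$ is $1$-Lipschitz on $P$. Indeed, if $|\hat x-\hat x'|\le8\alpha_j$, then the segment $[x,x']$ lies in $W_j$. Otherwise (4.1) applies, because $|Y|\le2\alpha_j$ on the graph. Cut $P$ into boundedly many polytopes, with boundedly many vertices, on each of which $\Theta_j$ is a motion.

In orthonormal bases of source and target, $A=\operatorname{diag}(\mu_i)$ with $0\le\mu_i<1$. In the $i$-th coordinate, take a zigzag function with slopes $\pm1$ whose difference from $\mu_ix_i$ has period $\ell/\sqrt{1-\mu_i^2}$. This difference oscillates by $\ell\sqrt{1-\mu_i^2}/2$. The product of these functions gives an origami map $T$ on $Q(c,3N)$ with bounded complexity and $|Y|\le\sqrt d$.

Apply Lemma 3.1 to $T$ successively at the points $(v,\Theta_j(v))$, where $v$ runs over the vertices of the subdivision of $P$. The bound $|Y|\le2\alpha_j$ persists by convexity. By (4.1), the sets $\Omega$ do not reach $\partial Q(c,3N)$. Vertices already treated lie outside the later sets $\Omega$, since $\Theta_j$ is $1$-Lipschitz on $P$. Each move at most doubles the number of pieces.

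The resulting map agrees with $\Theta_j$ at the vertices, hence on $P$. Use it on $Q(c,N_{j+1})$, keep $\Theta_j$ on $W'$, and do the same for every center of color $j+1$. This defines $\Theta_{j+1}$. The final map $\Theta_n$ has bounded error and bounded complexity.

**Step 2: Raising the rank.** In the coordinates centered at a point $x$ near $M_i$, write $Z_i(x)=\{(\xi,J\xi):\xi\in H\}$ with $J\in O(d)$. In the same coordinates, a piece at $x$ is the graph of a motion; let $O$ be its linear part. Say that $\Theta$ has *level $j$* if all these numbers $s_j(O,J,H)$ are bounded below by a positive constant depending only on $d$ and $r$.

Level $0$ is automatic. Level $d-1$ is the conclusion of the theorem, because the two subspaces are $\frac12s_{d-1}$-transversal.

Suppose that $\Theta$ has bounded complexity, error at most a bounded number $\alpha\ge1$, and level $j<d-1$. Put $h=10\alpha$, use the covering with $t=h/4$, and fix a unit vector $\mathbf e$. Process the colors in order. At each center $c$, apply Lemma 3.1 in $Q(c,7h)$, with the point $p$ given by
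$$X(p)=0,\qquad Y(p)=h\mathbf e+\beta,\qquad|\beta|\le1.$$
We check four properties.

*The moves are local.* By convexity, the error never exceeds $h+2$. So on $\Omega$ we have $|X|<|Y-Y(p)|\le4h$, and $|\hat x|<6h$. Each color multiplies the complexity by a bounded factor.

*The new pieces are better.* A piece $X\mapsto OX+z_0$ in $Q(c,7h)$ has bounded $|z_0|$. By the remark after Lemma 3.1, the piece derived from it has linear part $\mathcal S_{z_0-h\mathbf e-\beta}O$. Choose $\beta$ by Lemma 4.1, listing all current pieces in the cube against all the spaces $Z_i(c)$ for which $c$ is near $M_i$. Then all new pieces satisfy a uniform lower bound for $s_{j+1}$.

*Level $j$ persists.* This follows from $s_j\ge s_{j+1}$. So Lemma 4.1 applies again to the next color. The constant changes only $n$ times.

*Every point lies in some $\Omega$.* Suppose that $|\hat x|\le h/4$ for the center $c$, and that $x$ lies in no earlier $\Omega$. Then the value at $x$ is the original one, so $|Y|\le2\alpha$. Hence
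$$|X|\le h/4+2\alpha<h-1-2\alpha\le|Y-Y(p)|,$$
and $x$ lies in the set $\Omega$ of this move.

Thus every piece of the final map was created in this round. That map has level $j+1$, bounded error and bounded complexity.

After $d-1$ rounds we reach level $d-1$. Bounded error gives $|\Theta-\Phi|=O(\ell)$, which is at most $\eta$ for small $\ell$. ∎

## 5. Proof of Theorem 2.4 and Corollary 2.6

### 5.1. Nearly horizontal pieces

Let $A$ have rank $d-1$ and $\|A\|<1$, and put $H=(\ker A)^\perp$. Let $R$ be the partial isometry in the polar decomposition of $A$, so that $|Ru|$ is the length of the $H$-component of $u$. Let $P$ be the orthogonal projection onto the range of $A$, and put
$$Z_A=\{(\xi,-R\xi):\xi\in H\}.$$

**Lemma 5.1.** *Suppose that $|Au|^2\ge(1-\delta)|u|^2$ on $H$. If $(u,v)$ lies in an isotropic subspace that is $\gamma$-transversal to $Z_A$ for $\|\cdot\|_A$, then*
$$|Pv-Ru|\le2\gamma^{-1}\sqrt\delta\,|u| .$$

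*Proof.* We may assume $A=\operatorname{diag}(\mu_1,\dots,\mu_{d-1},0)$ with $\mu_i>0$. Put $\kappa_i^2=(1-\mu_i)/(1+\mu_i)$, so that $\kappa_i^2\le\min(\delta,1)$. For $(X,Y)=\Lambda_A(u,v)$ and $i<d$,
$$X_i+Y_i=\kappa_i(u_i+v_i),\qquad X_i-Y_i=(u_i-v_i)/\kappa_i ,$$
while $(X_d,Y_d)=(u_d,v_d)$. Therefore
$$\operatorname{dist}_A((u,v),Z_A)^2=\tfrac12\sum_{i<d}\kappa_i^2(u_i+v_i)^2+u_d^2+v_d^2\le2|u|^2,\qquad\|(u,v)\|_A^2\ge\frac{|Pv-Ru|^2}{2\delta}.$$
Transversality now gives the claim. ∎

### 5.2. Rounding the hypersurface

A *rounding* of $M$ is a smooth submersion $\pi$ from a neighborhood of $M$ onto a closed smooth hypersurface $S$, such that $\pi|_M:M\to S$ is a bi-Lipschitz homeomorphism. It defines a continuous metric $g_\pi$ on $S$ by
$$g_\pi\big(D\pi(x)w,D\pi(x)w\big)=|w|^2\qquad(x\in M,\ w\perp\ker D\pi(x)).$$
For a smooth map $h$ on $S$, we have $\|D(h\circ\pi)\|<1$ on $M$ exactly when $h^*g_0<g_\pi$.

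Fix a triangulation of $M$. The next lemma turns shortness along the facets into shortness in all directions.

**Lemma 5.2.** *For every $\theta>0$ there is a diffeomorphism $\kappa$ of $\mathbb R^d$ that maps each simplex of $M$ onto itself and satisfies $|\kappa-\mathrm{id}|<\theta$, $\|D\kappa\|<1+\theta$ on $M$, and*
$$|\nu_F\cdot D\kappa(x)w|<\theta\qquad\text{for all facets }F\ni x\text{ and all }|w|=1.\tag{5.1}$$

*Proof.* Start with the identity, and suppose that (5.1) holds on the $(k-1)$-skeleton. For a $k$-simplex $\sigma$, it then holds on $\sigma$ outside a compact subset $\sigma'$ of the relative interior.

Use coordinates $(t,y)$ along and normal to $\sigma$. Choose a smooth function $\lambda(t)\in(0,1]$ that equals $\theta/(1+\theta)$ on $\sigma'$ and equals $1$ outside a compact subset of the relative interior. Choose a smooth nonincreasing cutoff $\chi$ with $\chi=1$ near $0$, $\chi=0$ on $[\rho,\infty)$, and $|s\chi'(s)|\le\rho$. Put
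$$\kappa_\sigma(t,y)=\big(t,\lambda(t)^{\chi(|y|)}y\big).$$
For small $\rho$, this diffeomorphism preserves all simplices and is supported away from the other simplices of dimension at most $k$. Its differential is $\operatorname{diag}(I,\lambda^\chi I)+O(\rho)$, with no error term on $\sigma$.

Replace $\kappa$ by $\kappa\circ\kappa_\sigma$. Since $D\kappa$ preserves $T\sigma$ along $\sigma$, condition (5.1) now holds on all of $\sigma$. The other strict inequalities persist for small $\rho$. ∎

**Lemma 5.3.** *Let $\Psi$ be as in Theorem 2.4, with Lipschitz constant $\mu<1$ on each simplex. There are roundings $\pi$, arbitrarily close to the identity on $M$, with $\|D(\Psi\circ\pi)\|<1$ on $M$.*

*Proof.* Since $M$ is locally a Lipschitz graph, a partition of unity gives a smooth field $\xi$ with $\xi\cdot\nu_F\ge c>0$ near every facet $F$. In flow-box coordinates for $\xi$, the set $M$ is again a Lipschitz graph. So the flow defines a bi-Lipschitz collar of $M$ (compare [Wh]).

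Mollify the indicator function of the enclosed domain at scale $\varepsilon$, with a kernel positive on the open ball, and call the result $\varphi$. Where $0<\varphi<1$, the vector $-\nabla\varphi$ is a positive multiple of a convex combination $\bar\nu$ of the normals of nearby facets. Hence $S=\{\varphi=1/2\}$ is smooth and meets each line of the collar exactly once, within $O(\varepsilon)$ of $M$.

Projection along these lines is a rounding $\pi_\varepsilon$. At a point of $M$ it satisfies
$$D\pi_\varepsilon v=v-\frac{\bar\nu\cdot v}{\bar\nu\cdot\xi}\,\xi+O(\varepsilon)|v|,$$
where $\bar\nu$ involves only facets within distance $O(\varepsilon)$.

Take $\kappa$ from Lemma 5.2, then $\varepsilon$ small, and put $\pi=\pi_\varepsilon\circ\kappa$. Let $x\in M$, $|w|=1$ and $v=D\kappa(x)w$. By (5.1) and uniform continuity, $|\bar\nu\cdot v|\le2\theta$. So $D\pi(x)w$ is within $C\theta$ of a vector of length at most $1+\theta$ tangent to a facet through $\kappa(x)$. The constant $C$ does not depend on $\theta$. Thus $|D(\Psi\circ\pi)w|\le\mu+C'\theta<1$ for small $\theta$. ∎

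### 5.3. Conclusion

*Proof of Theorem 2.4.* After multiplying $\Psi$ by a number slightly less than $1$, take $\pi$ from Lemma 5.3. Then $h_0=\Psi|_S$ is an embedding with $h_0^*g_0<g_\pi$. For small $\delta$, Lemma 3.2 gives an embedding $h$, arbitrarily close to $h_0$, with
$$(1-\delta)g_\pi\le h^*g_0<g_\pi .$$
Apply Theorem 2.2 to $\Phi=h\circ\pi$ and the single family $Z_{D\Phi(x)}$, $x\in M$. The restriction $\Theta|_M$ is PL isometric. We show that it is injective if $\delta$, and then $\eta$, are small.

Otherwise, as $\eta\to0$, there are pairs $x\ne x'$ in $M$ with $\Theta(x)=\Theta(x')$. Since $\Phi|_M$ is injective, we may assume that both points converge to the same $x_0$. Let $P$ and $R$ be associated with $D\Phi(x_0)$.

Join $x$ to $x'$ by a polygonal path in $M$ of length at most $C|x-x'|$. Integrating Lemma 5.1 along it gives
$$|R(x-x')|\le C\big(\gamma^{-1}\sqrt\delta+o(1)\big)|x-x'| .$$
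On the other hand, $\ker R=\ker D\pi(x_0)$ and $\pi|_M$ is bi-Lipschitz. Hence $|R(x-x')|\ge c|x-x'|$, with $c$ depending only on $\pi$. None of $c$, $C$, $\gamma$ depends on $\delta$, so this is a contradiction for small $\delta$. ∎

*Proof of Corollary 2.6.* Let $V_0$ be the enclosed volume. Choose $\beta\in C_c^\infty(\mathbb R^d)$ whose support meets $M$ only inside one facet $F$, with $\int_F\beta>dV_0$. For small $\delta$, the map
$$\Psi=(1-\delta)(\mathrm{id}+\delta\beta\nu_F)$$
is a diffeomorphism. Its Lipschitz constant on each facet is at most $(1-\delta)\sqrt{1+C\delta^2}\le1$. The image of $M$ encloses the volume $(1-\delta)^d(V_0+\delta\int_F\beta)>V_0$. By continuity of winding numbers, every sufficiently close embedding from Theorem 2.4 also encloses more than $V_0$. ∎

## 6. Proof of Theorem 2.5

Write $K=\{\lambda_F\ge0\text{ for all facets }F\}$, where $\lambda_F(x)=1-n_F\cdot x$, and put $M=\partial K$. The entire family $f_t$ will be obtained from a single origami map.

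### 6.1. Choice of the origami map

**Step 1: A monotone field.** Choose $\rho>0$ such that, for each $x\in M$, the facets with $\lambda_F(x)\le2\rho$ have a common point. Define the face
$$\sigma(x)=\bigcap\{F:\lambda_F(x)\le\rho\}.$$
It is contained in every face that contains $x$.

For large $p$, put $m_0(x)=\sum_Fe^{-p\lambda_F(x)}n_F$. Its differential is symmetric and positive definite. Maximizing $m_0(x)\cdot k$ over $k\in K$ amounts to minimizing $\sum_Fe^{-p\lambda_F(x)}\lambda_F(k)$. This sum is $O(e^{-2p\rho})$ at the common point above, and is at least $ce^{-p\rho}$ at each vertex outside $\sigma(x)$. So we can fix $p$ and $c_1>0$ such that
$$x\in M,\quad|\tilde m-m_0(x)|<c_1\quad\Longrightarrow\quad\operatorname*{argmax}_{k\in K}\tilde m\cdot k\subset\sigma(x).\tag{6.1}$$

**Step 2: A convex rounding.** Let $\phi$ be a smooth convex function on $\mathbb R$ that is positive on $(-\infty,\varepsilon)$, vanishes on $[\varepsilon,\infty)$, and has $\phi(0)=1$. The convex body $\{\sum_F\phi(\lambda_F)\le1\}$ lies between $(1-\varepsilon)K$ and $K$. Its boundary $S$ is smooth; let $\nu$ be the outer normal.

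Let $\pi$ be the nearest-point projection onto $S$. It is smooth near $M$, and on $M$ it satisfies $\|D\pi\|\le1$ and $|\pi-\mathrm{id}|=O(\varepsilon)$. Fix $\varepsilon$ small compared with $\rho$ and $c_1$.

If $x\in F$ and $s=\pi(x)$, then $\nu(s)\cdot\nu_F>0$. Indeed, either $n_F\cdot(x-s)=\lambda_F(s)>0$, or $\lambda_F(s)=0$ and $\nu(s)=\nu_F$. By compactness, $\nu(s)\cdot\nu_F\ge c$.

Now let $y\in F$ and $y'\in F'$, and let $n$ be a unit vector with $n\cdot\nu_F,\ n\cdot\nu_{F'}\ge c/2$. The inequalities $\nu_F\cdot(y-y')\ge0\ge\nu_{F'}\cdot(y-y')$ give
$$|y-y'|\le C\,\big|(y-y')-(n\cdot(y-y'))n\big|.\tag{6.2}$$
Each outer normal ray of $S$ meets $M$ exactly once. Together with (6.2), this shows that $\pi$ is a rounding. Moreover, $G=g_\pi-g_0|_S$ is positive semidefinite.

For a proper face $\sigma$, put
$$M_\sigma=\{x\in M:\lambda_F(x)\ge\rho/4\text{ for all }F\not\supset\sigma\}.$$
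Near a point $x\in M_\sigma$, both $M$ and $S$ are invariant under small translations in $T\sigma$, and $\pi$ commutes with these translations. Hence every $e\in T\sigma$ satisfies $e\perp\ker D\pi(x)$, $D\pi(x)e=e$ and $G(e,e)=0$ at $\pi(x)$.

**Step 3: The smooth short map.** The set $\{s\in F:\lambda_{F'}(s)>\varepsilon\text{ for all }F'\ne F\}$ is a flat open subset of $S$. Choose a smooth cutoff $\beta_F$ supported in it, equal to $1$ where all these $\lambda_{F'}$ are at least $\rho$. With $b=1+\max_K|m_0|$, define
$$h_0=\mathrm{id}-\delta m_0+\delta b\sum_F\beta_F\nu_F\qquad\text{on }S.$$
The last term is normal to the flat parts, so it changes the metric only by $O(\delta^2)$. Thus $g_0|_S-h_0^*g_0$ is positive definite and comparable to $\delta$.

From now on, $c$ and $C$ denote positive constants independent of $\delta$, and $\delta$ is small. Apply Lemma 3.2 to $h_0$ and $G$ with accuracy $\delta^4$. Call the result $h$, and put $\Phi=h\circ\pi$. For $x,x'\in M$ and $A=D\Phi(x)$ we obtain
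$$c\delta|u|^2\le|u|^2-|Au|^2\le C\delta|u|^2\qquad(u\perp\ker A),\tag{6.3}$$
$$c|x-x'|\le|\Phi(x)-\Phi(x')|\le C|x-x'|,\tag{6.4}$$
$$|Ae-e|\le C\delta|e|\qquad(x\in M_\sigma,\ e\in T\sigma).\tag{6.5}$$

**Step 4: The transversality conditions.** Put $E_\sigma=\{(e,e):e\in T\sigma\}$. For $x\in M_\sigma$ and $A=D\Phi(x)$, put
$$Z_\sigma(x)=(Z_A\cap E_\sigma^\perp)+E_\sigma .$$

**Lemma 6.1.** *The spaces $Z_\sigma(x)$ are isotropic of dimension $d-1$ and depend continuously on $x$. If $L$ is $\gamma$-transversal to $Z_\sigma(x)$ for $\|\cdot\|_A$, with $\gamma\le1$, then $(L\cap E_\sigma^\perp)+E_\sigma$ is $c\gamma$-transversal to $Z_A$.*

*Proof.* All norms in $V$ are $\|\cdot\|_A$. For $e\in T\sigma$, put $\hat e=(e,e)$ and $z_e=(e,-Re)\in Z_A$. By (6.3), $\Lambda_A$ has norm at most $C/\sqrt\delta$. Writing $\hat e=(e,Ae)+(0,e-Ae)$ and using (6.3) and (6.5), we get
$$\|\hat e\|\le C\sqrt\delta\,|e|,\qquad\|z_e\|\le C|e|/\sqrt\delta,\qquad\langle\hat e,z_e\rangle\ge|e|^2 .$$
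Therefore
$$\langle\hat e,z_e\rangle\ge c\|\hat e\|\,\|z_e\|.\tag{6.6}$$
So the pairing map $Z_A\to E_\sigma^*$ is onto, with a right inverse of norm at most $C$. Also $Z_A\cap E_\sigma=0$. This proves the first assertion.

Let $w=w_L+\hat e$ with $w_L\in L\cap E_\sigma^\perp$, and let $\alpha=\operatorname{dist}(w,Z_A)$. Since $w\in E_\sigma^\perp$, the right inverse provides $z\in Z_A\cap E_\sigma^\perp$ with $\|w-z\|\le C\alpha$. Then $w_L$ is within $C\alpha$ of $z-\hat e\in Z_\sigma(x)$. Hence $\|w_L\|$ and $\|z-\hat e\|$ are at most $C\alpha/\gamma$.

Pairing $z-\hat e$ with $z_e$, and using (6.6) and the isotropy of $Z_A$, gives $\|\hat e\|\le C\alpha/\gamma$. Thus $\|w\|\le C\alpha/\gamma$. ∎

Apply Theorem 2.2 to $\Phi$ and the families $Z_\sigma$ on $M_\sigma$, for all proper faces $\sigma$. We obtain an origami map $\Theta$ with $|\Theta-\Phi|\le\eta$. The number $\eta\le\delta^4$ will be chosen last, and $\gamma$ does not depend on $\delta$.

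### 6.2. The isometric family

For $x\in M$ and $s=\pi(x)$, put
$$m(x)=x-\Theta(x),\qquad\tilde m(x)=m_0(s)+\frac{h_0(s)-\Theta(x)}\delta=m_0(s)+O(\delta^3).$$
Let $\tau(x)$ be the face of $K$ on which $k\mapsto\tilde m(x)\cdot k$ is maximal. By (6.1), $\tau(x)\subset\sigma(x)$.

*For every facet $F\ni x$, the face $\tau(x)$ is also the set of maximizers of $m(x)\cdot k$ over $k\in F$.* To see this, write
$$m(x)=\delta\tilde m(x)+(x-s)-\delta b\sum_{F'}\beta_{F'}(s)\nu_{F'} .$$
The vector $x-s$ is a nonnegative combination of normals of facets containing $\sigma(x)$. So it attains its maximum over $F$ at every point of $\sigma(x)$. The last term is nonzero only when $x=s$ is interior to $F$, and then it is normal to $F$. This proves the claim.

For $t\in[0,1]$, define
$$f_t\big(tx+(1-t)k\big)=t\Theta(x)+(1-t)k\qquad(x\in M,\ k\in\tau(x)).\tag{6.7}$$
With $y=tx+(1-t)k$, this reads $f_t(y)=y-t\,m(x)$. For $t>0$, the point $y$ lies in a facet $F$ if and only if $x$ does.

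**Lemma 6.2.** *Formula (6.7) defines PL isometric maps $f_t:M\to\mathbb R^d$ satisfying (1) and (2) of Theorem 2.5.*

*Proof.* Write $\Delta$ for the difference between quantities attached to two pairs $(x,k)$ and $(x',k')$. If $x,x'$ lie in one facet, then $\Delta m\cdot\Delta k\ge0$ by the maximizing property. Hence
$$|\Delta y|^2-|\Delta f_t|^2=t^2\big(|\Delta x|^2-|\Delta\Theta|^2\big)+2t(1-t)\,\Delta m\cdot\Delta k\ge0.\tag{6.8}$$
So $f_t$ is single-valued.

To see that it is defined on all of $M$, triangulate $M$ finely, compatibly with its faces. At each vertex $x$ choose $k\in\tau(x)$, and interpolate $tx+(1-t)k$ linearly. The resulting map sends every face of $K$ into itself, so it is onto by a degree argument. Now let the mesh tend to zero. Since $\tau(x')\subset\tau(x)$ for $x'$ near $x$, and $\tau(x)$ is convex, every $y\in M$ has the form in (6.7).

Subdivide $M$ into finitely many polytopes $B$ such that $\Theta$ agrees on $B$ with one of its pieces and $\tau$ has a constant value $\tau_B$ on the relative interior of $B$. Then $m(x)\perp T\tau_B$ for $x\in B$. So both terms on the right of (6.8) vanish for pairs in $B\times\tau_B$. Hence $f_t$ is an affine isometry on each of the polytopes
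$$tB+(1-t)\tau_B ,$$
and these cover $M$. This gives (2).

Finally, the graph of $(t,y)\mapsto f_t(y)$ is compact, so this map is continuous. Clearly $f_0$ is the inclusion. ∎

### 6.3. Injectivity

**Lemma 6.3.** *If $\delta$, and then $\eta$, are small, then $f_t$ is injective for every $t\in(0,1]$.*

*Proof.* Suppose that $f_t(y)=f_t(y')$ with $y\ne y'$, and choose corresponding pairs $(x,k)$ and $(x',k')$. Put $e=\Delta\Theta$. Then
$$e=-\frac{1-t}t\,\Delta k,\qquad\Delta x=e+\Delta m,\qquad\Delta y=t\,\Delta m .$$

**Step 1: $|\Delta x|\le C\delta^{3/2}$.** By the definition of $\tau$, we have $\Delta\tilde m\cdot\Delta k\ge0$, so $\Delta\tilde m\cdot e\le0$. With $s=\pi(x)$ and $s'=\pi(x')$,
$$\Delta\tilde m=m_0(s)-m_0(s')+O(\delta^3),\qquad e=\Delta s+O(\delta|\Delta s|+\delta^4).$$
Since $Dm_0$ is positive definite on $K$, it follows that $(c-C\delta)|\Delta s|^2\le C\delta^3$. The claim follows because $\pi|_M$ is bi-Lipschitz.

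**Step 2: $|\Delta x|\le C\eta/\delta$.** Let $\sigma$ be the intersection of the facets with $\lambda_F(x)\le\rho/2$. By Step 1, it contains $\tau(x)$ and $\tau(x')$, and it is contained in every facet through $x$ or $x'$. Therefore $e\in T\sigma$ and $\Delta m\cdot\Delta k\ge0$. In particular, $\Delta m\cdot e\le0$.

The short segment $[x',x'+e]$ lies in $M_\sigma$. By (6.5) and $|\Delta\Phi-e|\le2\eta$,
$$|\Phi(x)-\Phi(x'+e)|\le C\delta|e|+2\eta .$$
Then (6.4) gives $|\Delta m|=|x-x'-e|\le C(\delta|e|+\eta)$. Consequently
$$|\Delta x|\le\big(|e|^2+|\Delta m|^2\big)^{1/2}\le(1+C\delta^2)|e|+C\eta.\tag{6.9}$$

On the other hand, every point $z\in[x,x']$ is within $C\delta^{3/2}$ of the point $\bar z\in M$ with $\pi(\bar z)=\pi(z)$. Since $\|Dh\|\le C$, we have $\|D\Phi(z)-D\Phi(\bar z)\|\le C\delta^{3/2}$. So (6.3) gives $\|D\Phi\|\le1-c\delta$ on $[x,x']$, and
$$|e|\le(1-c\delta)|\Delta x|+2\eta .$$
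Together with (6.9), this proves the claim. It also gives $|\Delta y|/t\le C\eta/\delta$.

**Step 3: The smallest scale.** Below, $o(1)$ refers to $\eta\to0$ with $\delta$ fixed, uniformly in $t$. Join $y$ to $y'$ by a shortest path in $M$. Its length is at most $C|\Delta y|$, and it consists of at most one segment in each facet.

For any two pairs lying over points of one facet, (6.8) and (6.3) give
$$c\delta|\Delta x|^2\le|\Delta y/t|^2+C\eta .$$
Apply this along the segments of the path. It shows that every pair $(x'',k'')$ over a point of the path has $|x''-x|=o(1)$.

On a portion of the path inside $tB+(1-t)\tau_B$, the tangent vector and its image have the form
$$(u,v)=(\dot x+\dot k,\ O\dot x+\dot k),\qquad\dot k\in T\tau_B,\quad\dot x-O\dot x\perp T\tau_B .$$
Here $O$ is the linear part of a piece of $\Theta$ at such a point $x''\in B$. Since $\tau_B\subset\sigma(x'')$, we have $x''\in M_{\tau_B}$. The vector $(u,v)$ lies in the isotropic space $(\operatorname{graph}O\cap E_{\tau_B}^\perp)+E_{\tau_B}$.

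Lemmas 6.1 and 5.1 now give
$$|Pv-Ru|\le(C\sqrt\delta+o(1))|u|,$$
where $P$ and $R$ are associated with $D\Phi(x)$. Integrating along the path, and using $f_t(y)=f_t(y')$, we obtain
$$|R\,\Delta y|\le(C\sqrt\delta+o(1))|\Delta y| .$$

The kernel of $R$ is spanned by $\nu(\pi(x))$, and $y,y'$ lie in facets through $x,x'$. So (6.2) gives $|\Delta y|\le C|R\,\Delta y|$. For small $\delta$, and then small $\eta$, this is a contradiction. ∎

### 6.4. The volume

Fix $\delta$ and $\eta$ as in Lemma 6.3. Let $V(t)$ be the volume enclosed by $f_t(M)$, and let $\Sigma$ be the union of the faces of $K$ of dimension at most $d-2$.

Consider $y=tx+(1-t)k$. If $\tau(x)$ is not a facet, then $y$ is within $Ct$ of $\Sigma$. If $\tau(x)$ is a facet $F$, then $\sigma(x)=F$. In that case $\pi(x)=x$, $\beta_F(x)=1$ and $m(x)\perp TF$, while
$$m(x)\cdot\nu_F=\delta\,(m_0(x)\cdot\nu_F-b)+O(\delta^4)\le-\delta/2 .$$
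Thus $f_t$ moves every point by $O(t)$. Outside a $Ct$-neighborhood of $\Sigma$, it moves points along the outer normal by at least $\delta t/2$.

Let $N_t$ be a $C't$-neighborhood of $\Sigma$, with $C'$ large. Its volume is $O(t^2)$, and it meets $M$ in area $O(t)$. The straight homotopy from $f_0$ to $f_t$ misses $\operatorname{int}K\setminus N_t$, so these points are enclosed by $f_t(M)$. The open outer prisms of height $\delta t/2$ over $M\setminus N_t$ miss $f_t(M)$, as do their bases, so they are enclosed too. Hence
$$V(t)\ge\operatorname{vol}K+\frac\delta2\operatorname{area}(M)\,t-Ct^2.\tag{6.10}$$

Finally, $f_t(M)$ is the union of the polytopes $t\Theta(B)+(1-t)\tau_B$. For $0<t<1$, they are cut out by finitely many hyperplanes with fixed normals and with offsets affine in $t$. For small $t>0$, this arrangement has constant combinatorial type, and the enclosed region is the union of a fixed set of its cells.

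So $V$ agrees with a polynomial for small $t>0$. It also does so at $t=0$, since $V(t)\to\operatorname{vol}K$. By (6.10), $V'(0)>0$. Taking $t_0$ small proves (3) and completes the proof of Theorem 2.5. ∎
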